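\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\s}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sig}{\Sigma_T}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\K}{\mathsf{K}}
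\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A Short Proof of the $K$-property]{A Short Proof of the $K$-property for Subadditive Equilibrium States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Call and Park that totally ergodic equilibrium states of quasi-multiplicative subadditive potentials with bounded distortion have the $K$-property. A variant of the proof avoids the Gibbs property, removes the distortion hypothesis, and applies to expansive homeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a homeomorphism of a compact metric space $X$, and let $\M(f)$ be its set of invariant Borel probability measures. The equilibrium states of a continuous potential $\vp$ are the measures in $\M(f)$ that maximize $h_\mu(f)+\int\vp\,d\mu$. When $f$ is expansive with specification and $\vp$ is regular enough, Bowen \cite{Bow74} proved that there is only one. Ledrappier \cite{Led77} deduced its $K$-property from uniqueness for the product system on $X\times X$.

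For products of matrices, and in the dimension theory of fractals, Birkhoff sums are replaced by a \textit{subadditive potential}. This is a sequence $\Phi=\{\log\vp_n\}_{n\in\N}$ of continuous real-valued functions with
\begin{equation}\label{eq: sub}
\vp_{m+n}(x)\le\vp_m(x)\,\vp_n(f^mx).
\end{equation}
If $f$ has finite topological entropy, the pressure of $\Phi$ obeys the variational principle of Cao, Feng, and Huang \cite{CFH08},
\begin{equation}\label{eq: var}
P(\Phi)=\sup_{\mu\in\M(f)}\Big\{h_\mu(f)+\lim_{n\to\infty}\frac1n\int\log\vp_n\,d\mu\Big\},
\end{equation}
and the maximizers are again called \textit{equilibrium states}.

Suppose the base is a mixing subshift of finite type $(\Sig,\s)$ with set of admissible words $\LL$. For $\I\in\LL$, let $\wt\Phi(\I)$ be the maximum of $\vp_{|\I|}$ on the cylinder $[\I]$. The potential is \textit{quasi-multiplicative} if, for some $c>0$ and $k\in\N$, every pair $\I,\J\in\LL$ can be joined by a word $\K$ of length at most $k$ so that $\I\K\J\in\LL$ and
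\begin{equation}\label{eq: qm}
\wt\Phi(\I\K\J)\ge c\,\wt\Phi(\I)\,\wt\Phi(\J).
\end{equation}
By work of Feng \cite{Fen11}, a quasi-multiplicative potential with bounded distortion has exactly one equilibrium state, and it is a Gibbs measure; see Proposition \ref{prop: feng}. The purpose of this paper is to give a short proof of the following theorem of Call and Park.

\begin{thmx}[{\cite[Theorem A]{CP20}}]\label{thm: A}
Let $\mu$ be the unique equilibrium state of a quasi-multiplicative subadditive potential on $\Sig$ with bounded distortion. If $\mu$ is totally ergodic, then it has the $K$-property.
\end{thmx}

The proof in \cite{CP20} has three stages. First, total ergodicity is improved to mixing by an argument of Morris \cite{Mor18} and Ornstein \cite{Orn72}. Second, Bowen's uniqueness argument is adapted to subadditive potentials and applied on $\Sig\times\Sig$. Third, Ledrappier's criterion is extended to subadditive potentials, using the entropy of the relatively independent joining over the Pinsker factor.

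We keep only the inequality with which the first stage begins,
\begin{equation}\label{eq: upper}
\mu([\I\J])\le D\,\mu([\I])\,\mu([\J])\qquad\text{for all }\I,\J\in\LL,
\end{equation}
which follows in one line from the Gibbs property. Testing a tail event $B$ against itself turns \eqref{eq: upper} into $\mu(B)\le D\mu(B)^2$. Hence the tail $\s$-algebra has an atom. An atom is periodic under the shift, so total ergodicity gives it full measure. The tail is therefore trivial, which gives the $K$-property straight from its definition. No mixing, product system, joining or entropy is involved.

The device of testing an event against itself is that of Kolmogorov's zero--one law, and it is familiar in the theory of stationary sequences. There \eqref{eq: upper} says that the coefficient $\psi^*$ is finite, and Bradley \cite[\S2.5]{Bra05} records that the tail is trivial when $\psi^*<2$. The role of periodicity appears in work of Berbee \cite{Ber86}. Our criterion, Proposition \ref{prop: tail}, is not new as a statement: it can be obtained by combining the argument of Ornstein with a deeper theorem of Bradley \cite{Bra83} on $\psi^*$. What we add is the observation that the elementary argument already suffices for Theorem \ref{thm: A}.

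The stronger Bernoulli property is also known. Piraino \cite{Pir20} and Morris \cite{Mor20} proved it for classes of potentials defined by locally constant matrix cocycles. Call and Park \cite{CP21} proved it in the setting of Theorem \ref{thm: A}, with that theorem as an input.

The Gibbs property is the one fact from thermodynamic formalism that the proof above uses. Our second result shows that it too can be avoided, by finding the atom through an entropy estimate. Here $Z_n(\ep)$ is the usual partition sum over $(n,\ep)$-separated sets; see \eqref{eq: Z}.

\begin{thmx}\label{thm: B}
Let $f\colon X\to X$ be an expansive homeomorphism with expansivity constant $\delta$, and let $\Phi$ be a subadditive potential on $X$. Assume that for some $D>0$,
\begin{equation}\label{eq: Z bound}
Z_n(\delta/2)\le De^{nP(\Phi)}\qquad\text{for all }n\in\N.
\end{equation}
Then every totally ergodic equilibrium state of $\Phi$ has the $K$-property.
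\end{thmx}

\begin{corx}\label{cor: C}
Every totally ergodic equilibrium state of a subadditive potential $\Phi$ has the $K$-property in each of the following cases:
\begin{enumerate}
\item the base is $(\Sig,\s)$ and $\Phi$ is quasi-multiplicative;
\item the base is an expansive homeomorphism, and some probability measure has the lower Gibbs property for $\Phi$.
\end{enumerate}
\end{corx}

Case (1) gives a second proof of Theorem \ref{thm: A}, which needs neither bounded distortion nor Feng's theorem. Case (2) contains the non-symbolic result \cite[Theorem 3.5]{CP20}, with bounded distortion dropped and weak mixing relaxed to total ergodicity. The recent preprints \cite{Wan26,Aus26} also study the $K$ and Bernoulli properties of unique equilibrium states; we have not compared Theorem \ref{thm: B} with them in detail.

Section \ref{sec: prelim} fixes notation, Section \ref{sec: K} gives two criteria for the $K$-property, and Section \ref{sec: proofs} applies them. The whole proof of Theorem \ref{thm: A} consists of Lemma \ref{lem: atom}, Proposition \ref{prop: tail} and Subsection \ref{sec: proof A}.

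\section{Preliminaries}\label{sec: prelim}

\subsection{Mixing properties}
Let $\mu\in\M(f)$. It is \textit{totally ergodic} if it is ergodic for every power $f^n$, $n\in\N$. An \textit{atom} of a $\s$-algebra $\GG$ of Borel sets is a set $B\in\GG$ with $\mu(B)>0$ whose subsets in $\GG$ all have measure $0$ or $\mu(B)$. We call $\GG$ \textit{trivial} if its members all have measure $0$ or $1$.

\begin{defn}\label{defn: K}
The measure $\mu$ has the \textit{$K$-property} if there is a $\s$-algebra $\mathcal K$ such that, modulo null sets, $\mathcal K\subset f\mathcal K$, the join $\bigvee_{i\ge0}f^i\mathcal K$ is the Borel $\s$-algebra, and $\bigcap_{i\ge0}f^{-i}\mathcal K$ is trivial.
\end{defn}

This is the definition used in \cite{CP20}. It does not exclude the point mass at a fixed point.

\subsection{Subshifts of finite type}
Given a primitive $q\times q$ matrix $T$ of zeros and ones, $\Sig$ consists of the $x\in\{1,\dots,q\}^\Z$ with $T_{x_ix_{i+1}}=1$ for all $i$. The shift is $(\s x)_i=x_{i+1}$, and distinct points are at distance $d(x,y)=2^{-\min\{|i|\,:\,x_i\ne y_i\}}$. For a word $\I$ of length $|\I|=n$, put $[\I]=\{x\in\Sig: x_0\dots x_{n-1}=\I\}$. The word is \textit{admissible} if $[\I]\neq\emptyset$, and $\LL(n)$ denotes the admissible words of length $n$.

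Let $\FF_n$ be the $\s$-algebra generated by the coordinates $x_i$ with $i\ge n$. The \textit{tail $\s$-algebra} is
$$\TT=\bigcap_{n\ge0}\FF_n.$$
Since $\s^{-1}\FF_n=\FF_{n+1}$ for all $n\in\Z$, we have $\s^{-1}\TT=\TT$. For the same reason, if $\TT$ is trivial then $\mathcal K=\FF_0$ satisfies Definition \ref{defn: K}.

\subsection{Thermodynamic formalism}
A homeomorphism $f$ is \textit{expansive with constant $\delta>0$} if $x=y$ whenever $d(f^ix,f^iy)\le\delta$ for all $i\in\Z$. Write $d_n(x,y)=\max_{0\le i<n}d(f^ix,f^iy)$, and let $B_n(x,\ep)$ be the closed $d_n$-ball of radius $\ep$ about $x$. A set is \textit{$(n,\ep)$-separated} if its distinct points are at $d_n$-distance at least $\ep$. The partition sums and the pressure of $\Phi$ are
\begin{equation}\label{eq: Z}
Z_n(\ep)=\sup_{E\ (n,\ep)\text{-separated}}\ \sum_{x\in E}\vp_n(x),
\qquad
P(\Phi)=\sup_{\ep>0}\,\limsup_{n\to\infty}\frac1n\log Z_n(\ep).
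\end{equation}
A probability measure $\nu$ has the \textit{lower Gibbs property} for $\Phi$ if for each $\ep>0$ there is $C_\ep$ such that $\vp_n(x)\le C_\ep e^{nP(\Phi)}\nu(B_n(x,\ep))$ for all $x$ and $n$.

A potential on $\Sig$ has \textit{bounded distortion} if $\vp_n(x)/\vp_n(y)$ is bounded uniformly over $n\in\N$, $\I\in\LL(n)$ and $x,y\in[\I]$. The measure in the statement of Theorem \ref{thm: A} is supplied by the following result, which is Feng's theorem applied to $\wt\Phi$.

\begin{prop}[{\cite[Theorem 5.5]{Fen11}}]\label{prop: feng}
A quasi-multiplicative subadditive potential $\Phi$ on $\Sig$ with bounded distortion has exactly one equilibrium state $\mu$. For some $C\ge1$ and all $n\in\N$, $\I\in\LL(n)$ and $x\in[\I]$,
\begin{equation}\label{eq: Gibbs}
C^{-1}e^{-nP(\Phi)}\vp_n(x)\le\mu([\I])\le Ce^{-nP(\Phi)}\vp_n(x).
\end{equation}
\end{prop}

\begin{rem}
In \cite{CP20}, bounded distortion is defined on small Bowen balls and used on cylinders; the cylinder form is the one adopted in \cite{CP21}. Corollary \ref{cor: C} assumes neither, so Theorem \ref{thm: A} holds under both readings.
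\end{rem}

\subsection{Entropy}\label{sec: entropy}
This subsection is needed only for Theorem \ref{thm: B}. We use the basic properties of entropy in \cite[Chapter 4]{Wal82}, and in particular the following classical facts. Here $\mu\in\M(f)$, partitions are finite and Borel, and $\diam\xi$ is the largest diameter of an element of $\xi$.
\begin{enumerate}
\item[(E1)] $h_\mu(f,\xi)\le h_\mu(f,\alpha)+H_\mu(\xi\mid\alpha)$ for all $\xi$ and $\alpha$ \cite[Theorem 4.12]{Wal82}.
\item[(E2)] If $\diam\xi_n\to0$, then $H_\mu(\alpha\mid\xi_n)\to0$ for every $\alpha$ \cite[Chapter 2]{Bow75}.
\item[(E3)] There is an $f$-invariant $\s$-algebra $\Pi$, the \textit{Pinsker algebra}, such that $\alpha\subset\Pi$ exactly when $h_\mu(f,\alpha)=0$. The measure $\mu$ has the $K$-property if and only if $\Pi$ is trivial \cite{RS61}.
\end{enumerate}

\section{Atoms and the $K$-property}\label{sec: K}

Both criteria in this section rest on the same remark: under total ergodicity, an invariant $\s$-algebra is trivial as soon as it has one atom.

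\begin{lem}\label{lem: atom}
Let $\mu\in\M(f)$ be totally ergodic, and let $\GG$ be a $\s$-algebra of Borel sets with $f^{-1}\GG\subset\GG$. If $\GG$ has an atom, then $\GG$ is trivial.
\end{lem}

\begin{proof}
Let $B$ be an atom. By Poincar\'e recurrence, $\mu(B\cap f^{-n}B)>0$ for some $n\ge1$. This intersection belongs to $\GG$ and lies in $B$, so its measure is $\mu(B)=\mu(f^{-n}B)$. Thus $f^{-n}B=B$ up to a null set. Ergodicity of $f^n$ gives $\mu(B)=1$, and a $\s$-algebra with an atom of full measure is trivial.
\end{proof}

\subsection{An atom in the tail}

\begin{prop}\label{prop: tail}
Let $\mu$ be a totally ergodic invariant probability measure on $\Sig$ that satisfies \eqref{eq: upper} for some $D>0$. Then $\TT$ is trivial, and so $\mu$ has the $K$-property.
\end{prop}

\begin{proof}
Let $n\in\N$, $\I\in\LL(2n)$ and $\J\in\LL$. The set $A=\s^n[\I]$ prescribes the coordinates $-n,\dots,n-1$, and $B=\s^{-n}[\J]$ prescribes a block of coordinates starting at $n$. Since $A\cap B=\s^n[\I\J]$, invariance and \eqref{eq: upper} give
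\begin{equation}\label{eq: AB}
\mu(A\cap B)\le D\,\mu(A)\,\mu(B).
\end{equation}
If one of the two sets is held fixed, both sides of \eqref{eq: AB} are finite measures in the other. The inequality therefore passes to finite disjoint unions and to monotone limits in either variable. By the monotone class theorem, it holds for $A$ as above and every $B\in\FF_n$.

Now fix $B\in\TT$. As $B$ belongs to every $\FF_n$, we have \eqref{eq: AB} for $A=\s^n[\I]$ with any $n\in\N$ and any $\I\in\LL(2n)$. Finite disjoint unions of these sets form an algebra generating the Borel $\s$-algebra, so \eqref{eq: AB} holds for every Borel set $A$. Taking $A=B$ gives
$$\mu(B)\le D\,\mu(B)^2.$$
Hence each set in $\TT$ has measure $0$ or at least $1/D$. A partition of $\Sig$ into sets from $\TT$ of positive measure thus has at most $D$ elements, and one with the greatest number of elements consists of atoms. By Lemma \ref{lem: atom}, $\TT$ is trivial.
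\end{proof}

\subsection{An atom in the Pinsker algebra}
The next criterion is used for Theorem \ref{thm: B}. For partitions into cylinders, its hypothesis is known in information theory as finiteness of the excess entropy. D\k{e}bowski \cite{Deb09} showed that the excess entropy bounds the entropy of the $\s$-algebra of invariant sets, and we prove the analogous bound for $\Pi$.

\begin{prop}\label{prop: pinsker}
Let $\mu\in\M(f)$ be totally ergodic. Suppose there are a constant $M$ and finite Borel partitions $\xi_n$ with $\diam\xi_n\to0$ and
$$H_\mu(\xi_n)\le h_\mu(f^n,\xi_n)+M\qquad\text{for all }n\in\N.$$
Then $\mu$ has the $K$-property.
\end{prop}

\begin{proof}
Let $\alpha\subset\Pi$ be a finite partition. Since $h_\mu(f^n,\alpha)\le nh_\mu(f,\alpha)=0$, applying (E1) to $f^n$ gives $h_\mu(f^n,\xi_n)\le H_\mu(\xi_n\mid\alpha)$. Expanding $H_\mu(\alpha\vee\xi_n)$ in two ways, we get
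$$H_\mu(\alpha)=H_\mu(\xi_n)-H_\mu(\xi_n\mid\alpha)+H_\mu(\alpha\mid\xi_n)\le M+H_\mu(\alpha\mid\xi_n).$$
By (E2), $H_\mu(\alpha)\le M$. If $\Pi$ had no atom, then for every $N$ it would contain a partition into $N$ sets of equal measure, with entropy $\log N$. So $\Pi$ has an atom, and we conclude by Lemma \ref{lem: atom} and (E3).
\end{proof}

\section{Proof of main theorems}\label{sec: proofs}

Throughout this section we write $P=P(\Phi)$.

\subsection{Proof of Theorem \ref{thm: A}}\label{sec: proof A}
Let $\I\in\LL(m)$ and $\J\in\LL(n)$. If $[\I\J]$ is empty, its measure is zero. Otherwise choose $x\in[\I\J]$, so that $x\in[\I]$ and $\s^mx\in[\J]$. By \eqref{eq: Gibbs} and \eqref{eq: sub},
\begin{align*}
\mu([\I\J])&\le Ce^{-(m+n)P}\vp_{m+n}(x)\\
&\le C\cdot e^{-mP}\vp_m(x)\cdot e^{-nP}\vp_n(\s^mx)\le C^3\mu([\I])\,\mu([\J]).
\end{align*}
Thus \eqref{eq: upper} holds with $D=C^3$, and Proposition \ref{prop: tail} gives the $K$-property. \qed

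\subsection{Proof of Theorem \ref{thm: B}}
Let $\mu$ be a totally ergodic equilibrium state. We construct the partitions required by Proposition \ref{prop: pinsker}. The entropy estimate is the one that opens Bowen's uniqueness argument \cite{Bow74}. A greedy choice of points, of the kind used in \cite{CFH08}, takes the place of bounded distortion.

Fix $n$ and put $R_1=X$. As long as the compact set $R_j$ is nonempty, choose $x_j\in R_j$ maximizing $\vp_n$ on $R_j$, and set
$$A_j=\{y\in R_j: d_n(x_j,y)<\delta/2\},\qquad R_{j+1}=R_j\setminus A_j.$$
The points $x_j$ are $(n,\delta/2)$-separated, so the process stops by compactness. It yields a finite Borel partition $\eta_n=\{A_j\}$ of $X$ with $\vp_n\le\vp_n(x_j)$ on $A_j$. By concavity of the logarithm and \eqref{eq: Z bound},
\begin{align*}
H_\mu(\eta_n)+\int\log\vp_n\,d\mu
&\le\sum_{j\,:\,\mu(A_j)>0}\mu(A_j)\log\frac{\vp_n(x_j)}{\mu(A_j)}\\
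&\le\log\sum_j\vp_n(x_j)\le nP+\log D.
\end{align*}
By subadditivity, the limit in \eqref{eq: var} is an infimum. As $\mu$ is an equilibrium state, this gives $nP\le nh_\mu(f)+\int\log\vp_n\,d\mu$. Hence the partition $\xi_n=f^{\lfloor n/2\rfloor}\eta_n$ satisfies
\begin{equation}\label{eq: excess}
H_\mu(\xi_n)=H_\mu(\eta_n)\le nh_\mu(f)+\log D.
\end{equation}

If $y$ and $z$ lie in the same element of $\xi_n$, then
$$d(f^iy,f^iz)\le\delta\qquad\text{for }-\lfloor n/2\rfloor\le i<\lceil n/2\rceil.$$
This has two consequences. First, $\diam\xi_n\to0$, since otherwise a sequence of such pairs would converge to two distinct points whose full orbits stay within $\delta$ of each other. Second, the translates of this range of $i$ by multiples of $n$ cover $\Z$, so by expansivity the partitions $f^{jn}\xi_n$, $j\in\Z$, together separate points. Thus $\xi_n$ is a generator for $f^n$, and $h_\mu(f^n,\xi_n)=h_\mu(f^n)=nh_\mu(f)$. In view of \eqref{eq: excess}, Proposition \ref{prop: pinsker} applies with $M=\log D$. \qed

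\subsection{Proof of Corollary \ref{cor: C}}
In each case we verify \eqref{eq: Z bound} by a standard count; compare \cite{Bow74,Fen11}.

(1) Put $S_0=1$ and $S_n=\sum_{\I\in\LL(n)}\wt\Phi(\I)$. A set is $(n,1)$-separated exactly when it has at most one point in each cylinder of length $n$, so $S_n=Z_n(1)$. From \eqref{eq: sub} we have $S_{m+n}\le S_mS_n$. For $\I\in\LL(m)$ and $\J\in\LL(n)$, the word $\I\K\J$ in \eqref{eq: qm} determines $\I$ and $\J$. Summing over all such pairs gives
$$cS_mS_n\le\sum_{j=0}^kS_{m+n+j}\le(S_0+\dots+S_k)\,S_{m+n}.$$
With $D_0=(S_0+\dots+S_k)/c$, induction yields $S_{rn}\ge D_0^{1-r}S_n^r$ for all $r\in\N$. Therefore
$$P\ge\limsup_{r\to\infty}\frac1{rn}\log S_{rn}\ge\frac1n\log\frac{S_n}{D_0},$$
that is, $S_n\le D_0e^{nP}$. The shift is expansive with constant $\delta=1/2$. Distinct points of an $(n,1/4)$-separated set differ in one of the coordinates $-2,\dots,n+1$, so at most $q^4$ of them lie in any cylinder of length $n$. Hence $Z_n(1/4)\le q^4S_n\le q^4D_0e^{nP}$.

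(2) Let $\nu$ have the lower Gibbs property, and let $E$ be $(n,\delta/2)$-separated. The balls $B_n(x,\delta/6)$ with $x\in E$ are pairwise disjoint, so
$$\sum_{x\in E}\vp_n(x)\le C_{\delta/6}\,e^{nP}\sum_{x\in E}\nu(B_n(x,\delta/6))\le C_{\delta/6}\,e^{nP}.$$

In both cases the conclusion follows from Theorem \ref{thm: B}. \qed

\end{document}
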